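\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F^2_\varphi}
\newcommand{\TT}{\mathcal T_\varphi}
\newcommand{\BB}{\mathcal B_\varphi}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Big Hankel operators for convex and radial weights]{Big Hankel operators on vector-valued Fock spaces with convex or radial plurisubharmonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded, compact and Schatten class big Hankel operators with anti-holomorphic operator-valued symbols for convex weights and for radial plurisubharmonic weights, without any smoothness, doubling or further curvature condition. For convex weights the constants depend only on the dimension. Two examples show that neither plurisubharmonicity alone nor radial symmetry alone is enough.
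\end{abstract}

\maketitle

\section{Introduction}

On many spaces of holomorphic functions, a big Hankel operator with anti-holomorphic symbol is bounded exactly when the symbol is Lipschitz in the Bergman metric. Seip and Youssfi \cite{SY} proved this for Fock spaces on $\C^d$ with weight $e^{-\Psi(|z|^2)}$, where $\Psi\in C^3$, $\Psi'>0$, $\Psi''\ge0$, $\Psi'''\ge0$, and $g(x)=x\Psi'(x)$ satisfies
\begin{equation}\label{old}
g''(x)=O\big(x^{-1/2}g'(x)^{1+\eta}\big)\quad\text{for some }\eta<1/2.
\end{equation}
They noted that a condition like \eqref{old} seemed to be needed for their kernel estimates, and they suggested that the theorem should extend beyond radial weights. Bommier-Hato and Constantin \cite{BC} obtained the operator-valued theorem for the same weights, imposing \eqref{old} on $\Psi$ as well when $d>1$.

These weights are both convex and radial. We show that convexity by itself suffices, and that for radial weights it can be weakened to plurisubharmonicity. We also show that the theorem is false for general plurisubharmonic weights and for general radial weights.

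Our setting is as follows. Let $\varphi$ be a locally bounded measurable real function on a domain $\Omega\subset\C^d$, and let $d\mu=e^{-\varphi}dm$, where $m$ is Lebesgue measure. For a separable Hilbert space $\HH$, write $L^2_\varphi(\HH)=L^2(\mu;\HH)$. Let $\F(\HH)$ be the subspace of holomorphic functions and $P$ the orthogonal projection onto it. We omit $\HH$ when $\HH=\C$. The reproducing kernel of $\F$ is $K$, and
\[
K_z=K(\cdot,z),\qquad k_z=K_z/\|K_z\|,\qquad d\lambda(z)=K(z,z)\,d\mu(z).
\]
We consider two classes of weights.
\begin{itemize}
\item[(C)] $\Omega$ is convex, $\varphi$ is convex, and $\F\ne\{0\}$.
\item[(R)] $\Omega=\{|z|<R\}$ with $0<R\le\infty$, $\varphi$ is radial and plurisubharmonic, and $\F$ contains the polynomials.
\end{itemize}
Fock spaces correspond to $\Omega=\C^d$. Class (C) contains, for example, $\max_j|z_j|^3$ and $\exp(|z_1|+|z_2|^2)$ on $\C^2$. It also covers the Bergman spaces of all bounded convex domains with weights $\dist(z,\partial\Omega)^\alpha$, $\alpha\ge0$.

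Put $D_v=\sum_k v_k\,\partial/\partial z_k$. The Bergman metric $\beta(z,v)^2$ is the Levi form of $\log K(z,z)$. It has the classical extremal description
\begin{equation}\label{extremal}
\beta(z,v)^2=\frac{\sup\{|D_vf(z)|^2:\ f\in\F,\ f(z)=0,\ \|f\|\le1\}}{K(z,z)}.
\end{equation}
In both classes $K(z,z)>0$ and $\beta$ is positive definite; for (C) this is part of Proposition \ref{convex}. For a holomorphic function $T:\Omega\to\mathcal L(\HH)$, the operator introduced in \cite{BC} can be written as
\[
Q_T(z)=\sum_{j=1}^d D_{v_j}T(z)\,\big(D_{v_j}T(z)\big)^*,
\]
where $v_1,\dots,v_d$ is any orthonormal basis for $\beta(z,\cdot)$. The \emph{Bloch space} $\BB$ consists of those $T$ for which $\sup_z\|Q_T(z)\|<\infty$.

We write $T\in\TT$ if $\|T(\cdot)\|K_z\in L^2_\varphi$ for every $z$. The \emph{big Hankel operator} $H_{T^*}f=(I-P)(T^*f)$ is then defined on the span of the functions $K_ze$, $z\in\Omega$, $e\in\HH$, which is dense in $\F(\HH)$. The \emph{mean oscillation} is the positive operator
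\[
MO^2T^*(z)=\int_\Omega (T(w)-T(z))(T(w)-T(z))^*\,|k_z(w)|^2\,d\mu(w).
\]
The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to constant factors.

\begin{theorem}\label{bounded}
Let $\varphi$ satisfy {\rm(C)} or {\rm(R)}. For a holomorphic $T:\Omega\to\mathcal L(\HH)$, these conditions are equivalent:
\begin{enumerate}
\item[$(a)$] $T\in\TT$ and $H_{T^*}:\F(\HH)\to L^2_\varphi(\HH)$ is bounded;
\item[$(b)$] $T\in\BB$;
\item[$(c)$] $T\in\TT$ and $\sup_z\|MO^2T^*(z)\|<\infty$.
\end{enumerate}
When they hold,
\[
\sup_z\|Q_T(z)\|\le\sup_z\|MO^2T^*(z)\|\le\|H_{T^*}\|^2\le\kappa\sup_z\|Q_T(z)\|,
\]
where $\kappa$ is independent of $T$ and $\HH$. In case {\rm(C)}, $\kappa$ depends only on $d$.
\end{theorem}

The $\db$-proofs in \cite{SY,BC} compare the Bergman metric with the Levi form of $\varphi$. Here the Levi form may vanish on open sets, so no such comparison is available. Instead we prove that H\"ormander's estimate holds with the Bergman metric itself:
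\begin{equation}\label{key}
\|u-Pu\|^2\le\kappa\int_\Omega|\db u|_\beta^2\,d\mu,\qquad u\in L^2_\varphi,\quad \db u\in L^2_{\rm loc}.
\end{equation}
This is true throughout class (C), and in class (R) whenever a nonconstant Bloch function exists. No off-diagonal kernel estimates are used.

Compactness is treated in Theorem \ref{compact}. For the Schatten classes $\mathcal S^p$ we have the following result, in which traces may be infinite.

\begin{theorem}\label{schatten}
Let $\varphi$, $\kappa$ and $T$ be as in Theorem \ref{bounded}, and let $2\le p<\infty$. These conditions are equivalent:
\begin{enumerate}
\item[$(a)$] $T\in\TT$ and $H_{T^*}\in\mathcal S^p$;
\item[$(b)$] $\int_\Omega\tr Q_T^{p/2}\,d\lambda<\infty$;
\item[$(c)$] $T\in\TT$ and $\int_\Omega\tr (MO^2T^*)^{p/2}\,d\lambda<\infty$.
\end{enumerate}
They imply $T\in\BB$. For every $T\in\BB$ and every convex $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$,
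\begin{equation}\label{chain}
\begin{split}
\int_\Omega\tr h(Q_T)\,d\lambda&\le\int_\Omega\tr h(MO^2T^*)\,d\lambda\\
&\le\tr h(H_{T^*}^*H_{T^*})\le\int_\Omega\tr h(\kappa Q_T)\,d\lambda .
\end{split}
\end{equation}
\end{theorem}

The resulting equivalence of norms is uniform in $p$. On $\C^d$ the restriction $p\ge2$ loses nothing, because no nonzero $H_{T^*}$ is Hilbert--Schmidt (Proposition \ref{HS}).

One would like Theorem \ref{bounded} to hold for all plurisubharmonic weights, or for all radial weights. Both statements fail, already for scalar symbols in one variable.

\begin{theorem}\label{counter}
In each of the following two cases there are a weight $\varphi\in C^\infty(\C)$, with $\F$ containing the polynomials, and a scalar function $g\in\BB$ for which condition $(a)$ of Theorem \ref{bounded} fails:
\begin{enumerate}
\item[(i)] $\Delta\varphi\ge4$. Here $g(z)=z^2$, $Q_g$ tends to $0$ at infinity, and $(c)$ fails too.
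\item[(ii)] $\varphi$ is radial.
\end{enumerate}
In fact, no bounded operator $H:\F\to L^2_\varphi$ satisfies $\partial(Hf)/\partial\bar z=\overline{g'}f$ for all $f$.
\end{theorem}

We now compare with other work, all of it for scalar symbols. Constantin and Ortega-Cerd\`a \cite{CO} treated subharmonic weights on $\C$ with doubling Laplacian. General symbols were studied in \cite{ZWH} for weights of the type in \cite{SY}, and in \cite{HV,LWX} for weights with real Hessian comparable to the identity. The closest result for non-radial weights on $\C^d$ is due to Liu, Wang and Zeng \cite{LWZ}. They characterize boundedness and compactness when, up to a bounded term and a pluriharmonic term, the real Hessian of $\varphi$ is comparable to a slowly varying multiple of the identity and the Monge--Amp\`ere measure is doubling. Our theorems cover these weights (Remark \ref{perturb}), though we do not consider general symbols or other Lebesgue exponents.

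For unweighted Bergman spaces on a class of domains that includes the bounded convex ones, boundedness and compactness were characterized by Zimmer \cite{Zi}. His use of potentials with self-bounded gradient and of normalized charts is the model for Proposition \ref{convex}. Trace estimates with convex $h$ were obtained in one variable, for regular weights, in \cite{BEMN}. From \cite{BC} we take the operator $Q_T$, the componentwise use of a $\db$-estimate, and the trace formula of Section 5.

Section 2 contains the proof of \eqref{key}. Sections 3, 4 and 5 deal with boundedness, compactness and Schatten classes. The examples are constructed in Section 6.

\section{The Bergman metric and the $\db$-equation}

We first regularize an arbitrary convex function. The regularization need not stay within bounded distance of the function, but the error is, up to a bounded term, Lipschitz in the Hessian metric. The construction is a version for functions of the logarithmic Laplace transform behind the entropic barrier of Bubeck and Eldan \cite{BE}.

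We use Borell's lemma \cite{Bo} in the following form. There is an absolute constant $C_0$ such that, for every log-concave probability measure and every affine function $Y$ with $\E Y=0<\E|Y|$,
\begin{equation}\label{borell}
\E\exp\frac{|Y|}{C_0\,\E|Y|}\le2 .
\end{equation}
In particular, the $L^1$, $L^2$ and $L^3$ norms of $Y$ are comparable.

\begin{lemma}\label{reg}
Let $V$ be a convex function on a convex domain $D\subset\R^n$, extended by $+\infty$ outside $D$. There are $U,\psi\in C^\infty(D)$, with $U$ convex, having the following properties. Put
\[
|v|_x^2=d^2U(x)(v,v),\qquad \Delta_x(v)=V(x+v)-V(x)-dU(x)v .
\]
Then, for $x\in D$ and $v\in\R^n$,
\begin{enumerate}
\item[(i)] $|U-2\psi-V|\le1$ and $|d\psi(x)v|\le\frac12|v|_x$;
\item[(ii)] $\Delta_x(v)\ge c|v|_x-C$;
\item[(iii)] if $|v|_x\le c$, then $x+v\in D$, $\Delta_x(v)\le C$, and $\frac12|u|_x\le|u|_{x+v}\le2|u|_x$ for all $u\in\R^n$.
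\end{enumerate}
The constants $c,C>0$ depend only on $n$.
\end{lemma}

\begin{proof}
Let $V^*(\xi)=\sup_{x\in D}(x\cdot\xi-V(x))$. Let $d\xi$ be Lebesgue measure on the affine hull of $\{V^*<\infty\}$, or a unit mass if this hull is a point. With $k=2^{n+3}$, define
\[
Z(x)=\int e^{k(x\cdot\xi-V^*(\xi))}\,d\xi,\qquad U=\frac1k\log Z .
\]
Locally uniformly in $x\in D$ we have $V^*(\xi)-x\cdot\xi\ge r|\xi|-M$ for some $r,M>0$. So $U$ is smooth on $D$, and the differentiations below are justified. If $x\notin D$, choose $\theta\neq0$ with $(y-x)\cdot\theta\le0$ for all $y\in D$. Then $V^*(\xi+s\theta)\le V^*(\xi)+s\,x\cdot\theta$ for $s\ge0$. The integrand is therefore nondecreasing in the direction $\theta$, and $Z(x)=\infty$.

Fix $x\in D$ and set $X(\xi)=k(V(x)+V^*(\xi)-x\cdot\xi)$. This function is convex and nonnegative, and it vanishes at any subgradient $\xi_0$ of $V$ at $x$. Let $\E$ be the expectation for the log-concave probability measure proportional to $e^{-X}d\xi$. Since $X((\xi+\xi_0)/2)\le X(\xi)/2$, a change of variables gives $\E e^{X/2}\le2^n$. Hence $\E X^2\le k$. With $Y_v=\xi\cdot v-\E(\xi\cdot v)$, we have
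\[
dU(x)v=\E(\xi\cdot v),\qquad |v|_x^2=k\,\E Y_v^2,\qquad d^3U(x)(v,u,u)=k^2\,\E(Y_vY_u^2).
\]

The function $S(x)=\E(x\cdot\xi-V^*(\xi))=V(x)-\E X/k$ is smooth. It satisfies $|S-V|\le1$ and $dS(x)v=dU(x)v-\E(XY_v)$. Take $\psi=(U-S)/2$. Then (i) follows from the Cauchy--Schwarz inequality.

The definition of $V^*$ gives $\Delta_x(v)\ge Y_v(\xi)-X(\xi)/k$ for every $\xi$. If $|v|_x=0$, taking expectations proves (ii). Otherwise multiply by the positive part $Y_v^+$ first, to get
\[
\Delta_x(v)\,\E Y_v^+\ge(\E Y_v^+)^2-(\E Y_v^2/k)^{1/2}.
\]
As $\E Y_v^+=\frac12\E|Y_v|\asymp|v|_x$ by \eqref{borell}, this proves (ii).

If $|v|_x$ is small enough, \eqref{borell} gives $\E e^{kY_v}\le2$. Thus $Z(x+v)<\infty$, so $x+v\in D$, and $U(x+v)-U(x)-dU(x)v\le1$. H\"older's inequality and \eqref{borell} also give
\[
|d^3U(y)(v,u,u)|\lesssim|v|_y|u|_y^2,\qquad y\in D.
\]
Integrate this along $[x,x+v]$, first with $u=v$ and then with arbitrary $u$. After decreasing $c$, we obtain the comparison of seminorms in (iii) at every point of the segment. By (i), $|\psi(x+v)-\psi(x)|\le c$, and therefore $\Delta_x(v)\le C$.
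\end{proof}

For a positive definite Hermitian form $\omega$ and $\alpha=\sum\alpha_kd\bar z_k$, let $|\alpha|_\omega$ be the supremum of $|\sum\alpha_k\bar v_k|$ over $\omega(v)\le1$. We write $|\alpha|_\beta$ when $\omega=\beta(z,\cdot)^2$. Suppose that $U$ is smooth and strictly plurisubharmonic on a pseudoconvex domain, with Levi form $\omega$. H\"ormander's theorem \cite[Ch.~VIII, \S6]{De} says that for a $\db$-closed form $\alpha$, the minimal solution of $\db u=\alpha$ in $L^2(e^{-U})$ exists and satisfies $\int|u|^2e^{-U}\le\int|\alpha|_\omega^2e^{-U}$, provided the right side is finite. The next lemma is a known variant of the Donnelly--Fefferman estimate \cite{DF}. We recall the argument of Berndtsson and Charpentier \cite{BCh}.

\begin{lemma}\label{twist}
Let $\Omega$ be pseudoconvex and let $U,\psi\in C^\infty(\Omega)$ be real. Assume that $U$ has positive definite Levi form $\omega$, that $|\db\psi|_\omega\le\frac12$, and that $|U-2\psi-\varphi|\le M$. Then
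\[
\|u-Pu\|^2\le4e^{2M}\int_\Omega|\db u|_\omega^2\,d\mu,\qquad u\in L^2_\varphi,\quad\db u\in L^2_{\rm loc}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=\db u$, and assume that the right side is finite. On a pseudoconvex $\Omega'\Subset\Omega$, let $u'$ be the minimal solution of $\db u'=\alpha$ in $L^2(e^{\psi-U})$. Then $u'e^\psi$ is orthogonal to the holomorphic functions in $L^2(\Omega',e^{-U})$. In the norm of that space, H\"ormander's theorem gives
\[
\|u'e^\psi\|\le\big\||\alpha+u'\db\psi|_\omega e^\psi\big\|\le\big\||\alpha|_\omega e^\psi\big\|+\tfrac12\|u'e^\psi\|.
\]
Hence $\int_{\Omega'}|u'|^2d\mu\le4e^{2M}\int_\Omega|\alpha|^2_\omega\, d\mu$. A weak limit along an exhaustion solves the equation on $\Omega$ with the same bound. Finally, $u-Pu$ is the solution of least norm.
\end{proof}

Below, $z\to\partial\Omega$ means that $z$ leaves every compact subset of $\Omega$, also when $\Omega$ is unbounded. Besides \eqref{key} we need the property
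\begin{equation}\label{weak}
\lim_{z\to\partial\Omega}\frac{|f(z)|^2}{K(z,z)}=0,\qquad f\in\F .
\end{equation}

\begin{proposition}\label{convex}
Let $\varphi$ satisfy {\rm(C)}. Apply Lemma \ref{reg} to $V=\varphi$, and let $\omega$ be the Levi form of $U$. Then $K(z,z)>0$, $\omega$ is positive definite, $\beta(z,v)^2\asymp\omega_z(v)$, and \eqref{key} holds, with constants depending only on $d$. Moreover, \eqref{weak} holds.
\end{proposition}

\begin{proof}
We have $\omega_z(v)=\frac14(|v|_z^2+|iv|_z^2)$. Suppose that this vanishes for some $z$ and some $v\ne0$. By (iii) and connectedness, it then vanishes for all $z$. By (ii) and (iii), each line $z+\C v$, $z\in\Omega$, lies in $\Omega$, and $\varphi$ is affine on it up to a bounded term. Since no nonzero entire function is square integrable, every $f\in\F$ vanishes on almost every such line. This contradicts (C), so $\omega$ is positive definite.

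Fix $z$. By the Takagi factorization of complex symmetric matrices, there is a complex linear isomorphism $L$ with
\[
\omega_z(Lw)=|w|^2,\qquad |Lw|_z^2=2|w|^2+2\re\sum_ja_jw_j^2,\qquad a_j\ge0 .
\]
Convexity forces $a_j\le1$, so $|\re w|\le|Lw|_z\le2|w|$. The weight $\tilde\varphi(w)=\Delta_z(Lw)$ therefore satisfies
\begin{equation}\label{normal}
\tilde\varphi(w)\ge c|\re w|-C\quad(w\in\C^d),\qquad\tilde\varphi(w)\le C\quad(|w|\le c/2).
\end{equation}
Choose a complex affine function $\ell$ with $\re\ell(w)=\varphi(z)+dU(z)Lw$. The map
\[
f\mapsto F(w)=f(z+Lw)e^{-\ell(w)/2}\det L
\]
is unitary onto $\mathcal F^2_{\tilde\varphi}$, and $w\mapsto z+Lw$ is an isometry of the Bergman metrics.

By the upper bound in \eqref{normal} and Cauchy's estimates,
\begin{equation}\label{cauchy}
|F(0)|^2+|\nabla F(0)|^2\lesssim\int_{|w|<c/4}|F|^2e^{-\tilde\varphi}\,dm .
\end{equation}
For the opposite direction take $\varepsilon=c/(8d)$ and
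\[
F_0(w)=\prod_{j=1}^d\Big(\frac{\sinh\varepsilon w_j}{\varepsilon w_j}\Big)^2 .
\]
Then $F_0(0)=1$ and $(1+|w|^2)|F_0(w)|^2\lesssim e^{c|\re w|/2}\prod_j(1+|w_j|)^{-2}$. By the lower bound in \eqref{normal}, $F_0$ and the functions $w_jF_0$ have norms $\lesssim1$. Thus the kernel of $\mathcal F^2_{\tilde\varphi}$ at $(0,0)$ is $\asymp1$, and \eqref{extremal} gives $\beta(z,Lw)\asymp|w|$. This says that $\beta^2\asymp\omega$.

By (i), $|D_v\psi|^2=\frac14\big((d\psi\,v)^2+(d\psi\,(iv))^2\big)\le\frac14\omega(v)$. So Lemma \ref{twist} applies with $M=1$ and yields \eqref{key}.

Finally, \eqref{cauchy} shows that $|f(z)|^2/K(z,z)\lesssim\int_{E_z}|f|^2d\mu$, where $E_z=\{z+v:\omega_z(v)<c^2/16\}$. If $E_z$ meets a compact set $A\subset\Omega$, then (iii) shows that $z$ lies in
\[
\{y+v:\ y\in A,\ \omega_y(v)\le c^2/4\},
\]
which is a compact subset of $\Omega$. Hence $E_z$ leaves every compact set as $z\to\partial\Omega$, and \eqref{weak} follows.
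\end{proof}

For radial weights we prove a dichotomy. It involves the following Carleson condition on the symbol, which every $T\in\BB$ satisfies:
\begin{equation}\label{carleson}
\int_\Omega\|Q_T\|\,|f|^2\,d\mu\le C_T\|f\|^2,\qquad f\in\F .
\end{equation}
Note also that the Cauchy--Schwarz inequality gives
\begin{equation}\label{grad}
\|D_vT(z)\|^2\le\|Q_T(z)\|\,\beta(z,v)^2 .
\end{equation}

\begin{proposition}\label{radial}
Let $\varphi$ satisfy {\rm(R)}. Then \eqref{weak} holds. Moreover, either \eqref{key} holds for some $\kappa$, or every holomorphic $T$ satisfying \eqref{carleson} is constant.
\end{proposition}

\begin{proof}
Write $\varphi(z)=V(t)$, where $t=\log|z|^2<t_*=2\log R$. The function $V$ is convex, nondecreasing and bounded below. Homogeneous polynomials of different degrees are orthogonal and span a dense subspace, so
\[
K(z,z)=c_d\sum_{s\ge d}\binom{s-1}{d-1}\frac{e^{(s-d)t}}{I(s)},\qquad I(s)=\int_{-\infty}^{t_*}e^{sx-V(x)}\,dx .
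\]
If $R=\infty$, this grows faster than any power of $|z|$. If $R<\infty$, then $I(s)\lesssim e^{st_*}$, and $K(z,z)\to\infty$ at the boundary. In both cases \eqref{weak} holds for polynomials, and so for all $f$.

Let $p_t(s)$ be the $s$-th term of the series divided by the sum, and write $\log K(z,z)=G(t)$. Then $G'(t)$ and $G''(t)$ are the mean and variance of $s-d$ under $p_t$. If $\mathscr L$ denotes the Levi form, then for $z\ne0$
\begin{equation}\label{radmetric}
\beta(z,v)^2=G''(t)|D_vt|^2+G'(t)\,\mathscr Lt(v),\qquad\beta(z,z)^2=G''(t).
\end{equation}

Apply Lemma \ref{reg} to $V$, with $n=1$, and put $\sigma=\sqrt{U''}$. By (iii), $\sigma>0$, since $V$ has no affine majorant on $\R$. Letting $v\to-\infty$ in (ii) gives $\sigma\lesssim U'$. Taking $v=c/\sigma$ in (iii) gives $t_*-t>c/\sigma$ and $V'(t+)\lesssim U'+\sigma$. When $R=\infty$, the finiteness of all $I(s)$ forces $V'(t+)\to\infty$. So in both cases $U'\to\infty$ as $t\to t_*$.

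We claim that
\begin{equation}\label{variance}
G''\lesssim1+U'',\qquad G'\lesssim1+U' .
\end{equation}
Fix $t$ and let $\xi=U'(t)>0$. The function $q(s)=e^{st-V(t)}/I(s)$ is log-concave on $(0,\infty)$, and
\[
\frac1{q(s)}=\int_\R e^{(s-\xi)v-\Delta_t(v)}\,dv .
\]
By (ii), $q(\xi)\gtrsim\sigma$. Keeping only the range $c/2\le\sigma|v|\le c$, $(s-\xi)v\ge0$, and using (iii), we get $q(s)\lesssim\sigma e^{-c|s-\xi|/(2\sigma)}$. Hence, for a large constant $M$,
\[
q(s)\le q(\xi)\,e^{-c|s-\xi|/(4\sigma)}\qquad\text{if }|s-\xi|\ge M(1+\sigma).
\]
By log-concavity, a unit step away from $\xi$, starting at such an $s$, multiplies $q$ by at most $e^{-c/(4\sigma)}$. A step to the left does not increase $\binom{s-1}{d-1}$. A step to the right multiplies it by $s/(s-d+1)\le e^{c/(8\sigma)}$, if $M$ is large in terms of $d$. So outside the interval $|s-\xi|<M(1+\sigma)$, the sequence $p_t$ decays with ratio at most $e^{-c/(8\sigma)}$. It follows that $\sum_s(s-\xi)^2p_t(s)\lesssim(1+\sigma)^2$, which proves \eqref{variance}.

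\emph{Case 1: $\liminf_{t\to t_*}\sigma(t)>0$.} Fix $r\in(0,R)$. Let $\tau$ be a regularized maximum \cite[Ch.~I, \S5]{De} of $\log|z|^2$ and $\log\frac12(|z|^2+r^2)$, with a small regularization parameter. Then $\tau<t_*$ is smooth and plurisubharmonic, $\tau=t$ outside a compact subset of $\Omega$, and $|D_v\tau|^2+\mathscr L\tau(v)>0$ for $v\ne0$. The Levi form
\[
\omega(v)=U''(\tau)|D_v\tau|^2+U'(\tau)\,\mathscr L\tau(v)
\]
of $U\circ\tau$ is thus positive definite. By (i), $|\db(\psi\circ\tau)|_\omega\le\frac12$ and $(U-2\psi)\circ\tau-\varphi$ is bounded. By \eqref{radmetric} and \eqref{variance}, $\beta^2\lesssim\omega$ outside a compact set, and hence everywhere by continuity. Lemma \ref{twist} now gives \eqref{key}.

\emph{Case 2: $\liminf_{t\to t_*}\sigma(t)=0$.} Then $R=\infty$. For large integers $s$ define $t_s$ by $U'(t_s)=s$, and let $A_s=[t_s,t_s+c/\sigma(t_s)]$. On $A_s$ the function $\sigma$ is within a factor $2$ of $\sigma(t_s)$. If $\sigma(t_s)\ge4/c$, then $U'$ increases by at least $1$ on $A_s$, so that $\sigma\ge2/c$ on $[t_s,t_{s+1}]$. Consequently $\sigma(t_s)<4/c$ for infinitely many $s$. For these $s$, \eqref{variance} gives $G''\lesssim1$ on $A_s$, while (ii) and (iii) give $\int_{A_s}e^{sx-V(x)}dx\gtrsim I(s)$.

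Let $T$ satisfy \eqref{carleson}. For unit vectors $e,e'$, put $g=\langle Te',e\rangle$ and $\mathcal Rg=\sum z_k\partial g/\partial z_k$. By \eqref{grad} and \eqref{radmetric}, $|\mathcal Rg|^2\le\|Q_T\|G''(t)$. Since $|z|^{2(s-d)}$ is a sum of squared moduli of polynomials, \eqref{carleson} gives
\[
\int_{A_s}N(x)\,e^{sx-V(x)}\,dx\lesssim I(s),
\]
where $N(x)$ is the mean of $|\mathcal Rg|^2$ over $|z|^2=e^x$. As $N$ is nondecreasing, $N(t_s)\lesssim1$ along a sequence $t_s\to\infty$. Thus $\mathcal Rg$ is constant, hence zero, and $T$ is constant.
\end{proof}

From now on $\kappa$ is the constant in \eqref{key}. In the second alternative of Proposition \ref{radial} we put $\kappa=1$.

\begin{remark}\label{perturb}
Properties \eqref{key}, \eqref{weak} and \eqref{carleson} are preserved when $\varphi$ is replaced by $\varphi+\re F+b$, with $F$ holomorphic and $b$ bounded. Indeed, $\re F$ is removed by a unitary multiplication, and $b$ changes norms, distances to $\F$, $K(z,z)$ and $\beta$ by bounded factors. Nothing else about the weight is used below. So Theorems \ref{bounded}, \ref{schatten} and \ref{compact} hold for these weights too, with $\kappa$ depending also on $\sup|b|$.
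\end{remark}

\section{Boundedness of Hankel operators}

The lower estimates hold for any weight with a nondegenerate Bergman metric. The next lemma is an operator form, with constant $1$, of an estimate going back to \cite{BBCZ}. Equality holds for $\varphi=|z|^2$ and $T=z_1$.

\begin{lemma}\label{lower}
If $T\in\TT$, then for $z\in\Omega$ and $e\in\HH$,
\[
\langle Q_T(z)e,e\rangle\le\langle MO^2T^*(z)e,e\rangle=\|H_{T^*}(k_ze)\|^2 .
\]
\end{lemma}

\begin{proof}
Since $TK_we'\in\F(\HH)$, the reproducing property gives
\[
\langle T^*K_ze,K_we'\rangle=\langle K_zT(z)^*e,K_we'\rangle,\qquad w\in\Omega,\ e'\in\HH.
\]
Hence $H_{T^*}(K_ze)=(T^*-T(z)^*)K_ze$, which proves the equality.

By \eqref{extremal}, the functionals $f\mapsto D_{v_j}f(z)/\|K_z\|$ are orthonormal on $\{f\in\F:f(z)=0\}$. Bessel's inequality for $f=\langle(T-T(z))e',e\rangle k_z$ reads
\[
\sum_j|\langle D_{v_j}T(z)e',e\rangle|^2\le\int_\Omega|\langle(T(w)-T(z))e',e\rangle|^2|k_z(w)|^2\,d\mu(w).
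\]
Summing over $e'$ in an orthonormal basis of $\HH$ proves the inequality.
\end{proof}

\begin{proposition}\label{upper}
Let $\varphi$ satisfy {\rm(C)} or {\rm(R)}, and let $T$ be holomorphic and satisfy \eqref{carleson}. Then $T\in\TT$, $H_{T^*}$ is bounded, and
\begin{equation}\label{form}
\|H_{T^*}f\|^2\le\kappa\int_\Omega\langle Q_Tf,f\rangle\,d\mu,\qquad f\in\F(\HH).
\end{equation}
\end{proposition}

\begin{proof}
There is nothing to prove for constant $T$. By Propositions \ref{convex} and \ref{radial} we may therefore assume \eqref{key}.

Fix $z$. For $N>0$ put
\[
b(w)=\min\big\{(\|T(w)-T(z)\|-1)^+,\,N\big\}.
\]
This function is bounded and locally Lipschitz, and it vanishes on a ball about $z$ that does not depend on $N$. By \eqref{grad}, $|\db b|_\beta^2\le\|Q_T\|$ almost everywhere. So \eqref{key} and \eqref{carleson} give
\[
\|(I-P)(bf)\|^2\le\kappa C_T\|f\|^2,\qquad f\in\F .
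\]
On that ball $P(bf)=-(I-P)(bf)$, so the mean value inequality gives $|P(bf)(z)|\le C'\|f\|$, with $C'$ independent of $N$ and $f$. But $P(bf)(z)=\langle f,P(bK_z)\rangle$. Hence $\|P(bK_z)\|\le C'$, and
\[
\|bK_z\|^2\le C'^2+\kappa C_TK(z,z).
\]
Letting $N\to\infty$ shows that $T\in\TT$.

Now let $f$ be in the span of the functions $K_ze$, and let $(e_i)$ be an orthonormal basis of $\HH$. The functions $u_i=\langle T^*f,e_i\rangle$ lie in $L^2_\varphi$, and
\[
\sum_i|\db u_i|_\beta^2=\sum_j\|(D_{v_j}T)^*f\|^2=\langle Q_Tf,f\rangle .
\]
Applying \eqref{key} to each $u_i$ and summing gives \eqref{form} for such $f$. By \eqref{carleson}, applied to the components of $f$, the right side is a bounded quadratic form on $\F(\HH)$. The rest follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
\textbf{Implication $(b)\Rightarrow(a)$.} A Bloch function satisfies \eqref{carleson}. Proposition \ref{upper} gives $(a)$ and $\|H_{T^*}\|^2\le\kappa\sup\|Q_T\|$.

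\textbf{Implications $(a)\Rightarrow(c)\Rightarrow(b)$.} These, and the two remaining inequalities, follow by taking suprema in Lemma \ref{lower}.
\end{proof}

\section{Compactness of Hankel operators}

Let $J_z:\HH\to\F(\HH)$ be the isometry $J_ze=k_ze$, so that $J_z^*f=f(z)/\|K_z\|$. If $H_{T^*}$ is bounded, Lemma \ref{lower} says that
\begin{equation}\label{berezin}
Q_T(z)\le MO^2T^*(z)=J_z^*H_{T^*}^*H_{T^*}J_z .
\end{equation}

\begin{theorem}\label{compact}
Let $\varphi$ satisfy {\rm(C)} or {\rm(R)}, and fix $z_0\in\Omega$. For a holomorphic $T:\Omega\to\mathcal L(\HH)$, these conditions are equivalent:
\begin{enumerate}
\item[$(a)$] $T\in\TT$ and $H_{T^*}$ is compact;
\item[$(b)$] $T-T(z_0)$ has compact values and $\|Q_T(z)\|\to0$ as $z\to\partial\Omega$;
\item[$(c)$] $T\in\TT$, $T-T(z_0)$ has compact values, and $\|MO^2T^*(z)\|\to0$ as $z\to\partial\Omega$.
\end{enumerate}
\end{theorem}

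\begin{proof}
\textbf{Implication $(b)\Rightarrow(a)$.} The function $Q_T$ is bounded and has compact values, and Proposition \ref{upper} applies. Let $f_n\to0$ weakly, with $\|f_n\|\le1$. Then $f_n(z)\to0$ weakly in $\HH$ and $\|f_n(z)\|^2\le K(z,z)$. Thus $\langle Q_Tf_n,f_n\rangle\to0$ pointwise, and boundedly on each compact $A\subset\Omega$. By \eqref{form},
\[
\limsup_n\|H_{T^*}f_n\|^2\le\kappa\sup_{\Omega\setminus A}\|Q_T\|,
\]
and the right side can be made arbitrarily small.

\textbf{Implication $(a)\Rightarrow(c)$.} By \eqref{weak} and density, $J_z^*\to0$ strongly as $z\to\partial\Omega$. Since $H_{T^*}^*$ is compact, $\|MO^2T^*(z)\|=\|J_z^*H_{T^*}^*\|^2\to0$. By \eqref{berezin}, each $Q_T(z)$ is compact, and hence so is each $D_vT(z)$. Integration along $[z_0,z]$ shows that $T(z)-T(z_0)$ is compact.

\textbf{Implication $(c)\Rightarrow(b)$.} This follows from Lemma \ref{lower}.
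\end{proof}

\section{Schatten classes}

The proof of Theorem \ref{schatten} is an operator-valued form of the Berezin--Lieb argument (see \cite{Ber}). We collect the standard facts that it needs. The first identity in (ii) is \cite[Lemma 5.1]{BC}. Let $\iota:\F(\HH)\to L^2_\varphi(\HH)$ be the inclusion, and let $M_Q$ denote multiplication by $Q$.

\begin{lemma}\label{trace}
Let $h$ be as in Theorem \ref{schatten}.
\begin{enumerate}
\item[(i)] If $0\le A\le A'$ are bounded operators, then $\tr h(A)\le\tr h(A')$. If $J$ is an isometry, then $\tr h(J^*AJ)\le\tr J^*h(A)J$.
\item[(ii)] If $A\ge0$ is a bounded operator on $\F(\HH)$, and $Q\geq 0$ is a bounded continuous $\mathcal L(\HH)$-valued function, then
\[
\tr A=\int_\Omega\tr(J_z^*AJ_z)\,d\lambda(z),\qquad\tr(\iota^*M_Q\iota)=\int_\Omega\tr Q\,d\lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The trace of $h(A)$ is the supremum of $\sum_ih(\langle Ae_i,e_i\rangle)$ over finite orthonormal systems. One inequality here is Jensen's. The other follows from Fatou's lemma, on approximating $A$ from below in norm by positive operators with finite spectrum. Since $h$ is nondecreasing, this formula and Jensen's inequality give (i).

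For the first identity in (ii), apply $\|f\|^2=\int\|J_z^*f\|^2d\lambda$ to $f=A^{1/2}E_n$, where $(E_n)$ is an orthonormal basis, and sum. For the second, compute the trace in a product of orthonormal bases of $\F$ and $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schatten}]
Let $T\in\BB$ and $A=H_{T^*}^*H_{T^*}$. By \eqref{berezin} and Lemma \ref{trace}(i),
\[
\tr h(Q_T(z))\le\tr h(MO^2T^*(z))\le\tr J_z^*h(A)J_z .
\]
Integration against $\lambda$ gives the first two inequalities in \eqref{chain}. By \eqref{form}, $A\le\iota^*M_{\kappa Q_T}\iota$. Hence $\tr h(A)\le\tr\iota^*M_{h(\kappa Q_T)}\iota$, which is the third. Now take $h(x)=x^{p/2}$.

\textbf{Implications $(a)\Rightarrow(c)\Rightarrow(b)$.} The first follows from Theorem \ref{bounded} and \eqref{chain}. The second follows from Lemmas \ref{lower} and \ref{trace}(i).

\textbf{Implication $(b)\Rightarrow(a)$.} Apply Lemma \ref{trace}, with $\HH=\C$, to $q_N=\min(\|Q_T\|,N)$:
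\[
\|\iota^*M_{q_N}\iota\|^{p/2}\le\int_\Omega q_N^{p/2}\,d\lambda\le\int_\Omega\tr Q_T^{p/2}\,d\lambda .
\]
Letting $N\to\infty$ gives \eqref{carleson}. By Proposition \ref{upper}, $T\in\TT$ and $H_{T^*}$ is bounded. So $T\in\BB$, and \eqref{chain} gives $(a)$.
\end{proof}

For the weights of \cite{SY,BC}, the following fact is noted in \cite{BC}.

\begin{proposition}\label{HS}
Let $\varphi$ satisfy {\rm(C)} or {\rm(R)} with $\Omega=\C^d$. If $T\in\TT$ and $H_{T^*}\in\mathcal S^2$, then $T$ is constant.
\end{proposition}

\begin{proof}
For $g=\langle Te',e\rangle$, the operator $H=H_{\bar g}$ is Hilbert--Schmidt. Suppose that $g$ is not constant. After subtracting a constant, we may assume that $g(z)=0$ and $D_vg(z)=1$ for some $z$ and $v$. Let $X_n$ be the space of $f\in\F$ with $f(z+\zeta v)=O(\zeta^n)$ as $\zeta\to0$. Then $X_n^\perp$ is spanned by the first $n$ Taylor coefficients, in $\bar\zeta$, of $K_{z+\zeta v}$. Expanding the identity $\bar gK_w=HK_w+\overline{g(w)}K_w$ at $w=z+\zeta v$, we find that for $f\in X_n^\perp$
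\[
\bar gf\in L^2_\varphi,\qquad \bar gf-Hf=P(\bar gf)\in X_n^\perp .
\]

Starting from $f_0=k_z$, choose unit vectors $f_n\in X_n\ominus X_{n+1}$ with $f_n(z+\zeta v)=c_n\zeta^n+\cdots$ and $c_n>0$. This is possible by induction, because $gf_n\in X_{n+1}\setminus X_{n+2}$. Then $f_0,\dots,f_n$ is an orthonormal basis of $X_{n+1}^\perp$, and
\[
\sum_{j\le n}\|Hf_j\|^2=\sum_{j\le n}\Big(\|gf_j\|^2-\sum_{l\le n}|\langle gf_j,f_l\rangle|^2\Big)\ge|\langle gf_n,f_{n+1}\rangle|^2=\frac{c_n^2}{c_{n+1}^2}.
\]
Cauchy's estimates on arbitrarily large discs give $c_n^{1/n}\to0$. So $c_n/c_{n+1}$ is unbounded, a contradiction.
\end{proof}

\section{Counterexamples}

If condition $(a)$ of Theorem \ref{bounded} holds for $g$, then $\partial(H_{\bar g}f)/\partial\bar z=\overline{g'}f$ on the span of the kernels, and by continuity on $\F$. So the last assertion of Theorem \ref{counter} does imply that $(a)$ fails. We write $B(z)=\beta(z,1)^2$, so that $Q_g=|g'|^2/B$.

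In the first example we enlarge the classical Fock space by allowing closely spaced poles whose residues are very costly in norm. The poles make the Bergman metric large but have little effect at unit scale.

\begin{proof}[Proof of Theorem \ref{counter}{\rm(i)}]
Let $\Gamma=\{a\in\C:a^4\in\Z+i\Z\}$ and $\delta(z)=(2+|z|)^{-3}$. Distinct points of $\Gamma$ satisfy $|a-a'|\gtrsim\delta(a)$, and every $z$ is within $O(\delta(z))$ of two points of $\Gamma$. Let $S(z)=z^{-3}\sigma_0(z^4)$, where $\sigma_0$ is the Weierstrass sigma function of $\Z+i\Z$. Then $S$ is entire, with simple zeros exactly at $\Gamma$. The classical estimate $|\sigma_0(\zeta)|\asymp e^{\pi|\zeta|^2/2}\dist(\zeta,\Z+i\Z)$ gives $|S|\gtrsim\dist(\cdot,\Gamma)$. Put
\[
\varepsilon_a=e^{-\delta(a)^{-3}},\qquad W(z)=\prod_{a\in\Gamma}\frac{|z-a|^2}{|z-a|^2+\varepsilon_a^2},\qquad\varphi=|z|^2+\log\frac{|S|^2}{W}.
\]
The singularities cancel, so $\varphi$ is smooth, and
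\[
\Delta\varphi=4+\sum_a\Delta\log(|z-a|^2+\varepsilon_a^2)\ge4.
\]
If $a$ is a point of $\Gamma$ nearest to $z$, then $e^{-\varphi(z)}\lesssim e^{-|z|^2}/(|z-a|^2+\varepsilon_a^2)$. As $\log(1/\varepsilon_a)$ grows polynomially, $\F$ contains the polynomials. In particular, $B$ is positive and continuous. Also $W\le1$, and since $\sum\varepsilon_a^2/\delta(a)^2<\infty$, we have $W\gtrsim1$ outside the discs $D_a=\{|z-a|\le\varepsilon_a\}$.

Fix $z\notin\Gamma$ with $|z|$ large, and write $\delta=\delta(z)$ and $r=\dist(z,\Gamma)\lesssim\delta$. Multiplication by $S(w)^{-1}e^{-\bar zw+|z|^2/2}$ maps $\F$ unitarily onto the space $X$ of meromorphic functions $G$, with at most simple poles in $\Gamma$ and no others, such that
\[
\|G\|^2=\int_\C|G(w)|^2W(w)e^{-|w-z|^2}\,dm(w)<\infty .
\]
We can compute $B(z)$ from \eqref{extremal} in $X$.

Let $\Gamma_z=\{a\in\Gamma:|a-z|<2\}$, and let $c_a$ be the residue of $G\in X$ at $a$. For a small constant $c$, the annuli $\varepsilon_a<|w-a|<c\delta$, $a\in\Gamma_z$, are disjoint and the weight is $\gtrsim1$ on them. The integral of $|G|^2$ over such an annulus is at least $2\pi|c_a|^2\log(c\delta/\varepsilon_a)$. Since $\#\Gamma_z\lesssim\delta^{-2}$, we get
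\begin{equation}\label{res}
\sum_{\Gamma_z}|c_a|^2\lesssim\delta^3\|G\|^2,\qquad\sum_{\Gamma_z}|c_a|\lesssim\delta^{1/2}\|G\| .
\end{equation}
Let $E$ be the union of those circles $|w-z|=\rho$, $\frac12<\rho<1$, which miss all the discs $D_a$. Its area is at least $1$. The function $G-\sum_{\Gamma_z}c_a/(w-a)$ is holomorphic in $|w-z|<2$, so its value at $z$ is its mean over $E$. Using \eqref{res} and $\sum_{\Gamma_z}|z-a|^{-2}\lesssim r^{-2}+\delta^{-2}\log(1/\delta)$, we obtain
\begin{equation}\label{point}
|G(z)|\lesssim\Big(\int_E|G|^2\,dm\Big)^{1/2}+\Big(\frac{\delta^{3/2}}r+\delta^{1/3}\Big)\|G\| .
\end{equation}
Thus the kernel of $X$ at $(z,z)$ is $\lesssim1+\delta^3/r^2$.

Let $a_0,a_1$ be the nearest and second nearest points of $\Gamma$ to $z$, and put
\[
G_1(w)=\frac{w-z}{(w-a_0)(w-a_1)} .
\]
Its two residues are $O(1)$, so $\|G_1\|^2\lesssim\delta^{-3}$. Also $G_1(z)=0$ and $|G_1'(z)|\gtrsim1/(r\delta)$. By \eqref{extremal},
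\[
B(z)\gtrsim\frac{\delta/r^2}{1+\delta^3/r^2}\gtrsim\frac1\delta\ge|z|^3 .
\]
By continuity this holds on $\Gamma$ too. Hence $Q_g\to0$ at infinity for $g(z)=z^2$.

Now let $z\to\infty$ with $r\asymp\delta$, and let $G$ be the normalized kernel of $X$ at $z$. Then $|G(z)|\ge1/\|1\|\ge\pi^{-1/2}$, so \eqref{point} forces $\int_E|G|^2dm\gtrsim1$. On $E$ we have $|w^2-z^2|\gtrsim|z|$. The integral defining $MO^2\bar g(z)$ is therefore $\gtrsim|z|^2$, and $(c)$ fails.

Finally, suppose that a bounded operator $H$ as in the theorem exists, and transfer it to $X$. The image of the constant function $1$ has norm $O(1)$, and it differs from $\bar w^2$ by a meromorphic function with at most simple poles in $\Gamma$. Write this image as
\[
2\bar z\,\big(\overline{w-z}-G(w)\big)+\overline{(w-z)}^{\,2}.
\]
Then $\|\overline{w-z}-G\|\lesssim1/|z|$, so $G\in X$ and $\|G\|\lesssim1$. But on each circle of radius $\rho$ in $E$, \eqref{res} gives
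\[
\frac1{2\pi i}\oint\big(\overline{w-z}-G(w)\big)\,dw=\rho^2+O(\delta^{1/2}).
\]
Integrating in $\rho$ gives $\|\overline{w-z}-G\|\gtrsim1$, a contradiction for large $|z|$.
\end{proof}

In the second example the measure is concentrated near a sequence of circles. On long ranges of degrees the norm is then a Hardy norm, and we can use the classical fact that a lacunary series with bounded coefficients is a Bloch function but need not belong to $H^2$.

\begin{proof}[Proof of Theorem \ref{counter}{\rm(ii)}]
Start with $N_1=1$. Given $N_1,\dots,N_j$, put
\[
n_j=N_1^2+\dots+N_j^2,\qquad g_j(z)=\sum_{l=1}^j(e^{-j/2}z)^{2^ln_j},
\]
and choose an integer $N_{j+1}\ge2^jn_j$ such that $\sum_{i\le j}|zg_i'(z)|\le N_{j+1}$ for $|z|^2\le e^{j+1}$. All the exponents are distinct, and $g=\sum_jg_j$ is entire.

Let $0=t_0<t_1<\cdots$ divide each interval $[j-1,j]$ into $N_j$ equal parts. Put $\gamma_i=t_{i+1}-t_i$, $s_{-1}=0$ and $s_i=s_{i-1}+1/\gamma_i$. Let $V$ be the convex function that vanishes on $(-\infty,0]$ and has slope $s_i$ on $[t_i,t_{i+1}]$. Its Legendre transform satisfies
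\[
V^*(n)=nt_i-V(t_i),\qquad s_{i-1}\le n\le s_i .
\]
At $t=j$ the slope of $V$ jumps from $n_j$ to $n_j+N_{j+1}$.

For each $i\ge0$ take a smooth radial function $w_i\ge0$ with integral $e^{-V(t_i)}$, supported in $t_i-1/s_i\le\log|z|^2\le t_i$. Take also a smooth radial $w>0$ with $\int e^{V(\log|z|^2)}w\,dm\le1$. Define $\varphi$ by the locally finite sum $e^{-\varphi}=w+\sum_iw_i$. We claim that
\begin{equation}\label{moments}
m_n:=\|z^n\|^2\asymp e^{V^*(n)},\qquad n\ge0 .
\end{equation}
Let $s_{i-1}\le n\le s_i$. The term $w_i$ contributes at least $e^{V^*(n)-1}$, and $w$ contributes at most $e^{V^*(n)}$. The term $w_l$ contributes at most $e^{a_l}$, where $a_l=nt_l-V(t_l)\le V^*(n)$. The difference $a_{l+1}-a_l=(n-s_l)\gamma_l$ is at most $-1$ for $l\ge i+1$ and at least $1$ for $l\le i-2$. Summing the geometric series proves \eqref{moments}.

Let $t=\log|z|^2\in[t_{i-1},t_i]\subset[j-1,j]$. As in \eqref{radmetric}, $|z|^2B(z)$ is the variance of the distribution on $n\ge0$ proportional to $e^{nt}/m_n$. By \eqref{moments}, all these terms are $\lesssim e^{V(t)}$. For $n=s_{i-1}+l$ with $0\le l\le1/\gamma_i$, they are $\asymp e^{V(t)-l(t_i-t)}$. So every atom of the distribution has mass $\lesssim1/L$, where
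\[
L=\min\Big\{\frac1{t_i-t},\frac1{\gamma_i}\Big\}\ge\max\Big\{N_j,\ \min\Big(\frac1{j-t},N_{j+1}\Big)\Big\}.
\]
It follows that $|z|^2B(z)\gtrsim L^2$ for large $|z|$. On the other hand, separating the blocks of $g$ with index less than, equal to and greater than $j$ gives
\[
|zg'(z)|\lesssim N_j+\min\Big(\frac1{j-t},2^jn_j\Big)+\sum_{k\ge1}ke^{-k/2}\lesssim L .
\]
Hence $g\in\BB$.

Now let $n=n_j$, and let $u\in L^2_\varphi$ satisfy $\partial u/\partial\bar z=\overline{g'}z^n$. Then $u-\bar gz^n$ is entire, so $u$ and $\bar gz^n$ have the same negative Fourier coefficients on every circle about $0$. For $k=2^ln$ with $1\le l\le j$, we have $n<k\le N_{j+1}$, and therefore $V^*(n+k)=V^*(n)+kj$. By \eqref{moments},
\[
\|u\|^2\ge\sum_{l=1}^je^{-2^lnj}\,m_{n+2^ln}\gtrsim j\,\|z^n\|^2 .
\]
Since $j$ is arbitrary, no bounded operator $H$ with the stated property exists.
\end{proof}

\begin{thebibliography}{99}

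\bibitem{BBCZ} D. B\'ekoll\'e, C. A. Berger, L. A. Coburn and K. Zhu, \emph{BMO in the Bergman metric on bounded symmetric domains}, J. Funct. Anal. 93 (1990), 310--350.

\bibitem{Ber} F. A. Berezin, \emph{Covariant and contravariant symbols of operators}, Math. USSR-Izv. 6 (1972), 1117--1151.

\bibitem{BCh} B. Berndtsson and P. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. 235 (2000), 1--10.

\bibitem{BC} H. Bommier-Hato and O. Constantin, \emph{Big Hankel operators on vector-valued Fock spaces in $\C^d$}, arXiv preprint, December 2017.

\bibitem{Bo} C. Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. 12 (1974), 239--252.

\bibitem{BEMN} M. Bourass, O. El-Fallah, I. Marrhich and H. Naqos, \emph{On singular values of Hankel operators on Bergman spaces}, arXiv:2102.01743.

\bibitem{BE} S. Bubeck and R. Eldan, \emph{The entropic barrier: a simple and optimal universal self-concordant barrier}, arXiv:1412.1587.

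\bibitem{CO} O. Constantin and J. Ortega-Cerd\`a, \emph{Some spectral properties of the canonical solution operator to $\db$ on weighted Fock spaces}, arXiv:1007.1082.

\bibitem{De} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, Institut Fourier, 2012.

\bibitem{DF} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. 118 (1983), 593--618.

\bibitem{HV} Z. Hu and J. A. Virtanen, \emph{IDA and Hankel operators on Fock spaces}, Anal. PDE 16 (2023).

\bibitem{LWX} G. Liu, X. Wang and J. Xia, \emph{Approximation numbers of Hankel operators on weighted Fock spaces and the Berger--Coburn phenomenon}, arXiv:2611.22271.

\bibitem{LWZ} G. Liu, X. Wang and Z. Zeng, \emph{Bergman kernels and Hankel operators on weighted Fock spaces in several complex variables}, arXiv:2609.26810.

\bibitem{SY} K. Seip and E. H. Youssfi, \emph{Hankel operators on Fock spaces and related Bergman kernel estimates}, J. Geom. Anal. 23 (2013), 170--201.

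\bibitem{ZWH} Z. Zeng, X. Wang and Z. Hu, \emph{Bounded, compact and Schatten class Hankel operators on Fock-type spaces}, arXiv:2311.15464.

\bibitem{Zi} A. Zimmer, \emph{Hankel operators on domains with bounded intrinsic geometry}, arXiv:2105.15011.

\end{thebibliography}

\end{document}
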